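\documentclass{amsproc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\bf 1}}
\def\wt{{\rm wt}\,}
\def\Tr{{\rm Tr}}
\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}

\begin{document}

\title{Wildly twisted modules and quasi-modules for modular vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By taking $p$-power roots of correlation functions, we construct equivariant quasi-modules for every connected graded vertex algebra in characteristic $p$ and every finite group of translations, with no finiteness assumption. We apply this to wildly twisted modules, to Tate cohomology and to orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra $V$ is a module for itself, but an automorphism $\sigma$ does not come with any evident $\sigma$-twisted module. Dong, Li and Mason conjectured that such modules exist \cite{dlm1}. They proved this for simple $C_2$-cofinite vertex operator algebras over $\mathbb C$, using modular invariance \cite{dlm2}. A general existence statement for lower-bounded twisted modules is given in \cite{h2}. Some hypothesis is needed, however, since the exchange of the summands of $U\oplus U$ has no nonzero twisted module \cite[Proposition 3.3]{reg}.

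In characteristic $p$, twisted modules have been studied for automorphisms of order prime to $p$ (see \cite{lm}, \cite{jmw}). Automorphisms of order $p$ are the ones that occur in modular moonshine \cite{br}. For these even the usual definition is unavailable, because $\sigma$ is unipotent and the covering $x=y^p$ is inseparable.

The work of Li \cite{li2} indicates how to proceed. Using a change of coordinates from \cite{bdm}, he identified the twisted modules of a complex vertex operator algebra with quasi-modules \cite{li1} that are equivariant for a finite group of \emph{rotations} of the line. In characteristic $p$ the line also has finite groups of \emph{translations}. The corresponding coverings, such as $x=y-y^p$, are wildly ramified at infinity.

In this paper we prove that the quasi-modules attached to translations always exist. Let $V$ be an $\mathbb N$-graded vertex algebra with $V_0=k\1$ over an algebraically closed field $k$ of characteristic $p$. Let $\Lambda\subset k$ be an additive subgroup of finite order $q$, and let $\rho:\Lambda\to\Aut(V)$ be a homomorphism. We show that
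$$F(v_1,\dots,v_n;x_1,\dots,x_n)=\Big\<\prod_{i=1}^n\prod_{\lambda\in\Lambda}Y(\rho(\lambda)v_i,x_i+\lambda)\Big\>^{1/q}$$
is a rational function, is linear in each $v_i$, and obeys the operator product expansion of $V$. These functions are the correlation functions of an equivariant quasi-module (Theorems \ref{troot} and \ref{tmain}). Thus the method of images, familiar for free fields, works in characteristic $p$ for arbitrary interacting fields. We assume no cofiniteness, no finite generation and no conformal vector. When $V$ admits the relevant change of coordinates, the quasi-modules are wildly twisted modules (Theorem \ref{ttwisted}).

There are two applications to self-dual $V$. First, the Tate cohomology of an automorphism of order $p$ is at least as large as $V$ itself, after the weights are rescaled by $2p^2$ (Theorem \ref{ttate}). Second, the wild sectors give arbitrarily many irreducible $V^G$-modules when $p$ divides $|G|$ (Theorem \ref{torb}). Over $\mathbb C$, by contrast, finite orbifolds of simple $C_2$-cofinite algebras of CFT type are again $C_2$-cofinite \cite{r}.

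The construction combines two known ideas. One is that fields placed on all the sheets of a covering represent a tensor power of $V$ \cite{bdm}. The other is that $v\mapsto v^{\otimes p}$ is additive modulo traces. This underlies the Steenrod operations and Smith theory, and is used in representation theory in \cite{lo} and \cite{t}.

Our result has two limits. It does not settle the existence problem for general vertex algebras in characteristic zero. Among wild coverings, it treats only those given by translations, which are weakly ramified.

\section{Correlation functions and their roots}

Throughout, $k$ is algebraically closed of characteristic $p>0$. We fix a vertex algebra $V=\bigoplus_{n\ge0}V_n$ over $k$, with $V_0=k\1$ and $\wt(u_nv)=\wt u+\wt v-n-1$. The spaces $V_n$ may be infinite-dimensional. Automorphisms preserve the grading. Let $\epsilon:V\to V_0=k$ be the projection, and write $e^{zD}v=Y(v,z)\1$.

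We first recall some standard facts \cite{fhl}. They follow from locality and weak associativity, and so hold over $k$. For homogeneous $v_1,\dots,v_n$ put $\Delta=\prod_{i<j}(x_i-x_j)^{\wt v_i+\wt v_j}$. Every weight component of
$$\Delta\, Y(v_1,x_1)\cdots Y(v_n,x_n)\1$$
is a polynomial. Dividing by $\Delta$ and extending multilinearly, we obtain a rational function $[v_1,\dots,v_n](x_1,\dots,x_n)$ in each weight. Denote the component of weight zero by $\<v_1,\dots,v_n\>(x_1,\dots,x_n)$.

These functions are symmetric in the pairs $(v_i,x_i)$, and inserting $\1$ does not change them. Translating all the variables by $z$ amounts to applying $e^{zD}$. Hence $\<v_1,\dots,v_n\>$ is invariant under simultaneous translation, and also under applying one automorphism to all the $v_i$. As Laurent series in $z$,
\begin{equation}\label{eope}
\<v_1,v_2,\dots\>(x_2+z,x_2,\dots)=\<Y(v_1,z)v_2,\dots\>(x_2,\dots).
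\end{equation}

By the grading, $\epsilon(Y(u,x)v)\in\epsilon(u)\epsilon(v)+x^{-1}k[x^{-1}]$. Partial fractions in $x_1$ therefore give
$$\<v_1,\dots,v_n\>=\epsilon(v_1)\<v_2,\dots,v_n\>+\sum_{j\ge2}\sum_{m\ge0}\frac{\<v_2,\dots,(v_1)_mv_j,\dots,v_n\>}{(x_1-x_j)^{m+1}}.$$
By induction, $\<v_1,\dots,v_n\>$ is a polynomial in the $(x_i-x_j)^{-1}$.

Fix a finite additive subgroup $\Lambda\subset k$ of order $q$ and a homomorphism $\rho:\Lambda\to\Aut(V)$, not necessarily injective. The characteristic enters through the following lemma.

\begin{lem}\label{lorbit}
Let $K\supset k$ be a field. Let $\beta:\prod_{\lambda\in\Lambda}V\to K$ be $k$-multilinear and invariant under translations of the index set. Put $\bar\beta(w)=\beta(w,\dots,w)$. Then $\bar\beta$ is additive and $\bar\beta(cw)=c^q\bar\beta(w)$ for $c\in k$. For $w(z)=\sum_nw^nz^n\in V((z))$,
$$\beta(w(z),\dots,w(z))=\sum_n\bar\beta(w^n)z^{qn}.$$
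\end{lem}

\begin{proof}
The coefficient of $z^m$ on the left is a finite sum over the functions $\nu:\Lambda\to\mathbb Z$ with $\sum_\lambda\nu(\lambda)=m$. Functions in the same $\Lambda$-orbit contribute equally. The orbit of a nonconstant function has length divisible by $p$, so only constant functions contribute. The same count, applied to functions $\Lambda\to\{1,2\}$, proves additivity.
\end{proof}

Let $\Phi(v_1,\dots,v_n;x_1,\dots,x_n)$ be the correlation function of the $qn$ vectors $\rho(\lambda)v_i$, placed at the points $x_i+\lambda$.

\begin{thm}\label{troot}
There is a unique rational function $F(v_1,\dots,v_n;x_1,\dots,x_n)$ with $F^q=\Phi$. These functions have the following properties.
\begin{enumerate}
\item[(a)] $F$ is multilinear and is symmetric in the pairs $(v_i,x_i)$. Inserting $\1$ does not change it, and $F(\1;x)=1$.
\item[(b)] $F(\rho(\lambda)v_1,v_2,\dots;x_1+\lambda,x_2,\dots)=F(v_1,v_2,\dots;x_1,x_2,\dots)$ for $\lambda\in\Lambda$.
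\item[(c)] $F(v_1,v_2,\dots;x_2+z,x_2,\dots)=F(Y(v_1,z)v_2,\dots;x_2,\dots)$ as Laurent series in $z$.
\item[(d)] $F$ is bounded as any one variable tends to infinity. Its only poles are along $x_i-x_j\in\Lambda$. For homogeneous vectors their order is at most $\wt v_i+\wt v_j$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $v_2,\dots,v_n$. Let $\beta((w_\lambda)_\lambda)$ be the correlation function with $\rho(\lambda)w_\lambda$ at $x_1+\lambda$, and with $\rho(\lambda)v_i$ at $x_i+\lambda$ for $i\ge2$.

For $\mu\in\Lambda$, apply $\rho(\mu)$ to every vector and add $\mu$ to every point. This leaves the function unchanged. It permutes the insertions with $i\ge2$ among themselves, and it replaces $(w_\lambda)$ by $(w_{\lambda-\mu})$. So Lemma \ref{lorbit} applies to $\beta$, and $\Phi$ is additive and $q$-semilinear in $v_1$.

Next consider $\Phi(u,v_1,v_2,\dots;x_1+z,x_1,x_2,\dots)$. Temporarily place $\rho(\lambda)u$ at $x_1+\lambda+z_\lambda$, with independent variables $z_\lambda$. Near $z_\lambda=0$ the only poles are along the coordinate hyperplanes. We may therefore apply (\ref{eope}) to each of the $q$ pairs and then set every $z_\lambda=z$. Since $\rho(\lambda)$ is an automorphism, the result is
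$$\beta(Y(u,z)v_1,\dots,Y(u,z)v_1).$$
Lemma \ref{lorbit} now gives
\begin{equation}\label{ephi}
\Phi(u,v_1,\dots;x_1+z,x_1,\dots)=\sum_m\Phi(u_mv_1,\dots;x_1,\dots)\,z^{-q(m+1)}.
\end{equation}

Take $v_1=\1$ in (\ref{ephi}). It shows that the Taylor expansion of $\Phi$ in any one variable involves only powers of $z^q$. Write $\Phi=P/Q^q$ with $P,Q$ polynomials. Then $P$ has the same property.

If $q\nmid a$ and $p^j$ is the exact power of $p$ dividing $a$, then $p^j<q$ and $\binom a{p^j}\ne0$ in $k$. Hence every exponent in $P$ is divisible by $q$. As $k$ is perfect, $\Phi$ has a unique rational $q$-th root $F$.

The $q$-th power map is additive and injective. So (a) follows from the properties of $\Phi$, and (c) follows from (\ref{ephi}). Property (b) holds because both sides involve the same $qn$ insertions.

Finally, $\Phi$ is a polynomial in the $(x_i-x_j-\lambda)^{-1}$ with $i\ne j$. This gives the boundedness of $F$ and the location of its poles. The bound on their order follows from (b) and (c).
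\end{proof}

\begin{rem}
{\em Suppose that $V$ is a Heisenberg vertex algebra and $a,b\in V_1$. By (b), (c) and (d), the function $F(a,b;x,0)$ differs by a constant from
$$\sum_{\lambda\in\Lambda}\frac{(\rho(\lambda)^{-1}a,b)}{(x-\lambda)^{2}}.$$
This is the usual sum over images. For a general $V$, the $q$-th root takes the place of Wick's theorem.}
\end{rem}

\section{Twisted modules and quasi-modules}

Set
$$t(x)=x\prod_{0\ne\lambda\in\Lambda}(1-x/\lambda).$$
This polynomial is additive and $t'(x)=1$. In the definition below, $t(x_1-x_2)=t(x_1)-t(x_2)$ plays the part of $x_1^N-x_2^N$ in \cite{li2}. Translations fix only the point at infinity, so we use modules at infinity, as in \cite{li3}.

For a vector space $W$, write $W((x_1^{-1},x_2^{-1}))=W[[x_1^{-1},x_2^{-1}]][x_1,x_2]$. On this space the substitution $x_1=x_2+z$, expanded in nonnegative powers of $z$, is \emph{injective}. Indeed, it suffices to treat scalar series. A nonzero one has the form $(x_1-x_2)^mf$ with $f(x_2,x_2)\ne0$, and its image begins with $z^mf(x_2,x_2)$.

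\begin{de}\label{dquasi}
{\em A \emph{$(\Lambda,\rho)$-quasi $V$-module} is a vector space $W$ with a linear map
$$Y_W:V\to\Hom(W,W((x^{-1})))$$
such that $Y_W(\1,x)=1_W$ and
\begin{equation}\label{eequiv}
Y_W(\rho(\lambda)v,x+\lambda)=Y_W(v,x)\qquad(\lambda\in\Lambda,\ v\in V).
\end{equation}
We also require that, for $u,v\in V$ and all large $N$,
\begin{equation}\label{eloc}
t(x_1-x_2)^N[Y_W(u,x_1),Y_W(v,x_2)]=0.
\end{equation}
The series $A(u,v)=t(x_1-x_2)^NY_W(u,x_1)Y_W(v,x_2)$ then lies in $\Hom(W,W((x_1^{-1},x_2^{-1})))$. The last requirement is
\begin{equation}\label{eassoc}
A(u,v)|_{x_1=x_2+z}=t(z)^NY_W(Y(u,z)v,x_2).
\end{equation}}
\end{de}

Conditions (\ref{eloc}) and (\ref{eassoc}) are the commutativity and associativity halves of the quasi Jacobi identity. We can now state the main result.

\begin{thm}\label{tmain}
For every $V$, $\Lambda$ and $\rho$ as above, there is an irreducible $(\Lambda,\rho)$-quasi $V$-module.
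\end{thm}

\begin{proof}
Let $v_1,\dots,v_n$ be homogeneous, with $n\ge0$, and let $v\in V$. By Theorem \ref{troot}(d), the function
$$\prod_{i<j}t(x_i-x_j)^{\wt v_i+\wt v_j}\;F(v,v_1,\dots,v_n;0,x_1,\dots,x_n)$$
is a polynomial in the $x_i$ and the $t(x_i)^{-1}$. Its degree at infinity in each $x_i$ is bounded independently of $v$. Expanding in the region $x_n\gg\cdots\gg x_1\gg0$, we therefore obtain a series
\begin{equation}\label{eseries}
F(\,\cdot\,,v_1,\dots,v_n;0,x_1,\dots,x_n)\in V^*((x_1^{-1}))\cdots((x_n^{-1})).
\end{equation}
Let $W\subset V^*$ be the span of the coefficients of all these series. The case $n=0$ gives the functional $\psi=F(\,\cdot\,;0)$. Since $\psi(\1)=1$, we have $W\ne0$.

Let $f\in W$ be a linear combination of such coefficients, and let $u,v\in V$. Form the same combination of coefficients, with respect to $x_1,\dots,x_n$, of the functions
$$F(v,u,v_1,\dots,v_n;0,x,x_1,\dots,x_n).$$
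The denominators $t(x_i-x)$ have constant leading coefficient in $x_i$. So this combination is an element $r(x)$ of $k[x,t(x)^{-1}]$. By Theorem \ref{troot}(c), its expansion at $x=0$ is $f(Y(u,x)v)$. Hence $r(x)$ depends only on $f$, $u$ and $v$.

Define $(Y_W(u,x)f)(v)$ to be the expansion of $r(x)$ at infinity. By (\ref{eseries}), $Y_W(u,x)f\in W((x^{-1}))$. By construction, the series (\ref{eseries}) equals
$$Y_W(v_1,x_1)\cdots Y_W(v_n,x_n)\psi.$$

It remains to check the axioms on these series. The vacuum axiom follows from Theorem \ref{troot}(a), and (\ref{eequiv}) follows from (b). By (d), multiplication by $t(x_1-x_2)^N$ removes every pole involving both $x_1$ and $x_2$. The expansion then does not depend on the order of these two variables. So symmetry gives (\ref{eloc}), and (c) gives (\ref{eassoc}).

Thus $W$ is a nonzero quasi-module generated by $\psi$. By Zorn's lemma it has an irreducible quotient.
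\end{proof}

We turn to twisted modules. The field $k((x^{-1}))$ is a Galois extension of $k((t^{-1}))$, where $t=t(x)$. Its group is $\Lambda$, and it is totally ramified with trivial second ramification group. For $\Lambda=\mathbb F_p$ it is the Artin--Schreier extension $x-x^p=t$. A twisted module should have its fields on the covering, while its operator product expansion is taken in the coordinate $t$ of the base (cf.\ \cite{fs}).

\begin{de}
{\em A \emph{$(\Lambda,\rho)$-twisted $V$-module} is defined as in Definition \ref{dquasi}, with (\ref{eassoc}) replaced by
\begin{equation}\label{etw}
A(u,v)|_{x_1=x_2+z}=t(z)^NY_W(Y(u,t(z))v,x_2).
\end{equation}}
\end{de}

Here $t(z)=t(x_1)-t(x_2)$. The fields of $\rho(\Lambda)$-invariant vectors are series in $t^{-1}$. So a twisted module restricts to an untwisted module at infinity, in the variable $t$, for the fixed-point subalgebra.

We say that $V$ \emph{admits the change of coordinates $t$} if there is a linear automorphism $R$ of $V$, commuting with the automorphism group under consideration, such that
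\begin{equation}\label{eR}
R\1=\1,\qquad RY(u,z)v=Y(Ru,t(z))Rv.
\end{equation}

\begin{rem}
{\em Suppose that formal changes of coordinates act on $V$ and satisfy Huang's formula \cite{h1}
$$R(f)Y(u,z)R(f)^{-1}=Y(R(f_z)u,f(z)),\qquad f_z(y)=f(z+y)-f(z).$$
For additive $f$ we have $f_z=f$, so $R=R(t)$ satisfies (\ref{eR}). For an affine vertex algebra, $R$ is induced by substitution in the loop algebra.}
\end{rem}

The next theorem is the wild counterpart of the main result of \cite{li2}, together with an existence statement.

\begin{thm}\label{ttwisted}
Suppose that $V$ admits the change of coordinates $t$. Then
$$\bar Y_W(v,x)=Y_W(R^{-1}v,x)$$
defines an isomorphism from the category of $(\Lambda,\rho)$-quasi $V$-modules onto the category of $(\Lambda,\rho)$-twisted $V$-modules. In particular, an irreducible $(\Lambda,\rho)$-twisted $V$-module exists.
\end{thm}

\begin{proof}
Composition with $R^{\pm1}$ preserves the vacuum axiom, (\ref{eequiv}) and (\ref{eloc}). By (\ref{eR}),
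$$Y(R^{-1}u,z)R^{-1}v=R^{-1}Y(u,t(z))v.$$
Hence (\ref{eassoc}) for $Y_W$ is equivalent to (\ref{etw}) for $\bar Y_W$. Homomorphisms are unchanged. The last assertion follows from Theorem \ref{tmain}.
\end{proof}

\section{Tate cohomology and fixed-point subalgebras}

In this section we assume that $V$ is \emph{self-dual}. By this we mean that for every nonzero $v\in V_h$ there is a homogeneous $u$ of weight at most $h$ with $\epsilon(Y(u,x)v)\ne0$. This holds if $V$ has a nondegenerate invariant bilinear form. An example is the reduction modulo $p$ of Carnahan's integral form of the moonshine module \cite{c}.

Applying the definition to the top component of a vector gives the following statement.
\begin{equation}\label{eunit}
\text{If } 0\ne v\in V_{\le h},\text{ then } u_nv=\1 \text{ for some homogeneous } u\in V_{\le h} \text{ and some } n.
\end{equation}
Moreover, $n\ge0$ unless $v\in V_0$.

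For a linear operator $g$ on a space $U$ with $g^p=1$, put
$$\Tr_g=1+g+\cdots+g^{p-1},\qquad \hat H^0(g,U)=U^g/\Tr_gU.$$

\begin{thm}\label{ttate}
Let $V$ be self-dual with finite-dimensional weight spaces, and let $g$ be an automorphism of order $p$. For every $h\ge0$,
$$\sum_{n\le h}\dim V_n\ \le\sum_{n\le 2p^2h}\dim\hat H^0(g,V_n).$$
\end{thm}

\begin{proof}
Take $\Lambda=\mathbb F_p$ and $\rho(j)=g^j$. On $\bar V=\prod_nV_n$ put $\tau=ge^{D}$. Then $\tau^p=1$. The multilinear map
$$M(w_0,\dots,w_{p-1})=[w_0,gw_1,\dots,g^{p-1}w_{p-1}](0,1,\dots,p-1)\in\bar V$$
turns a cyclic permutation of its arguments into the action of $\tau$. Thus $\nu(v)=M(v,\dots,v)$ is $\tau$-invariant. By the orbit count in Lemma \ref{lorbit}, $\nu$ is additive modulo $\Tr_\tau\bar V$. With $m=2p^2h$, we obtain a Frobenius-semilinear map
$$\nu:V_{\le h}\longrightarrow\hat H^0(\tau,V/V_{>m}).$$
We claim that it is injective.

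For $a\in V_i$ and $b\in V_j$, the series $B(a,b)=\epsilon(Y(a,x)b)$ is a multiple of $x^{-i-j}$. So $B$ extends to a pairing $\bar V\times\bar V\to k[[x^{-1}]]$. It is $\tau$-invariant, by translation invariance. By associativity, $B(\nu(u),\nu(v))$ is the expansion at infinity of $F(u,v;x,0)^p$.

Suppose that $v\ne0$ and that $\nu(v)\equiv\Tr_\tau b$ modulo weights greater than $m$. Since
$$B(\nu(u),\Tr_\tau b)=pB(\nu(u),b)=0,$$
we get $F(u,v;x,0)^p=O(x^{-m-1})$ for every $u$.

Now choose $u$ as in (\ref{eunit}). By Theorem \ref{troot}(c), $F(u,v;x,0)\ne0$. This function has at most $p$ poles, each of order at most $2h$. It therefore vanishes at infinity to order at most $2ph$, and its $p$-th power vanishes to order at most $m$. This contradiction proves the claim.

As $k$ is perfect, it follows that $\dim V_{\le h}\le\dim\hat H^0(\tau,V/V_{>m})$. For the weight filtration, the operator associated with $\tau$ on the graded space is $g$. Hence the ranks of $\tau-1$ and $\Tr_\tau$ on $V/V_{>m}$ are at least those of $g-1$ and $\Tr_g$. This gives
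$$\dim\hat H^0(\tau,V/V_{>m})\le\dim\hat H^0(g,V_{\le m}),$$
which completes the proof.
\end{proof}

\begin{rem}
{\em The scale $p^2$ cannot be improved by more than a constant factor. Let $g$ permute the factors of $V=U^{\otimes p}$ cyclically. Then $\hat H^0(g,V)$ is a copy of $U$ with its weights multiplied by $p$. If $\log\dim U_{\le n}\sim a\sqrt n$, the corresponding rates for $V$ and for $\hat H^0(g,V)$ are $a\sqrt{pn}$ and $a\sqrt{n/p}$.

If $V$ is the reduction of a $g$-stable integral form $L$, then
$$\dim\hat H^0(g,V_n)=\dim\hat H^0(g,L_n)+\dim\hat H^1(g,L_n).$$
So the theorem bounds from below the Borcherds--Ryba superalgebra \cite{br} of any self-dual integral form.}
\end{rem}

Now let $G\subset\Aut(V)$ be a finite group, and write $\Tr=\sum_{g\in G}g$. The following lemma is a form of the independence arguments of quantum Galois theory \cite{dm}. We include a proof that is valid over $k$.

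\begin{lem}\label{lgalois}
For every $w\in V$ there are finitely many $u^i,v^i\in V$ and $n_i\in\mathbb Z$ such that
$$\sum_i(gu^i)_{n_i}v^i=\delta_{g,1}w\qquad\text{for all }g\in G.$$
\end{lem}

\begin{proof}
By (\ref{eunit}), $V$ is an irreducible $V$-module. An endomorphism of this module sends $\1$ to a vector killed by all nonnegative modes. By (\ref{eunit}) again, such a vector lies in $V_0$, so the endomorphism is a scalar.

We first show that $Y(\cdot,x):V\otimes V\to V((x))$ is injective. By locality, its kernel is stable under modes acting on the second factor. If the kernel were nonzero, it would therefore contain $u\otimes V$ for some $u\ne0$. This is impossible, since $Y(u,x)\1\ne0$.

Next, the elements of $G$ are linearly independent on $V$. Indeed, suppose that $\sum c_gg=0$. Then $\sum c_gY(gu,x)gv=0$, and so $\sum c_g\,gu\otimes gv=0$. It follows that the matrix coefficients of $G$ on $V$ span a subalgebra of $k^G$. This subalgebra contains the constants and separates points, so it is all of $k^G$.

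Finally, let $S\subset V^{\oplus G}$ be the span of the vectors $((gu)_nv)_{g\in G}$. By locality, a functional that vanishes on $S$ also vanishes on the image of $S$ under any mode. So $S$ is a submodule. If it were proper, there would be a nonzero family $(c_g)$ with $\sum c_g(gu)_nv=0$ for all $u,v,n$. Taking $v=\1$ and $n=-1$ contradicts the linear independence just proved. Hence $S=V^{\oplus G}$.
\end{proof}

\begin{thm}\label{torb}
Let $V$ be self-dual, and suppose that it admits the change of coordinates $t$, commuting with $G$. For every homomorphism $\rho:\Lambda\to G$ there is an irreducible $V^G$-module at infinity $L_\rho$, contained in a direct sum of twisted modules for the conjugates of $\rho$, such that
$$L_\rho\cong L_{\rho'}\quad\text{implies}\quad\ker\rho=\ker\rho'.$$
In particular, if $p$ divides $|G|$ and $|\Lambda|=p^r$, the wild sectors contain at least $(p^r-1)/(p-1)$ non-isomorphic irreducible $V^G$-modules.
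\end{thm}

\begin{proof}
Let $W$ be an irreducible $(\Lambda,\rho)$-twisted module, as given by Theorem \ref{ttwisted}. Let $W^g$ be the space $W$ with the fields $Y_W(g^{-1}v,x)$. It is twisted by $g\rho g^{-1}$. The group $G$ permutes the summands of $\tilde W=\bigoplus_{g\in G}W^g$, compatibly with its action on $V$.

Since $\tilde W$ has finite length, it contains a minimal nonzero subspace $M$ that is stable under $G$ and under all modes. Put $L_\rho=\Tr\,M$. This is a $V^G$-module.

\emph{$L_\rho$ is nonzero.} Fix $0\ne m\in M$, and apply Lemma \ref{lgalois} with $w=\1$. By (\ref{etw}), each coefficient of $Y_{\tilde W}((gu^i)_{n_i}v^i,x)m$ is a finite combination of products of a mode of $gu^i$ and a mode of $v^i$, applied to $m$. The scalars in this combination can be chosen independently of $g$. Hence there are modes $a_j,b_j$ such that
$$\sum_j(g^{-1}a_jg)\,b_jm=\delta_{g,1}m\qquad(g\in G).$$
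Applying $g$ and summing over $G$ gives $\sum_ja_j\Tr(b_jm)=m$. So $\Tr\,M\ne0$.

\emph{$L_\rho$ is irreducible.} Let $0\ne m\in L_\rho$, and let $M'$ be the span of the coefficients of all the series $Y_{\tilde W}(u,x)m$. Since $m$ is $G$-invariant, $M'$ is $G$-stable.

A functional that vanishes on $M'$ kills the right side of (\ref{etw}) applied to $m$. By the injectivity of the substitution, it kills $A(u,v)m$, and hence $Y_{\tilde W}(u,x_1)Y_{\tilde W}(v,x_2)m$. So $M'$ is stable under all modes, and $M'=M$.

Taking traces, we see that $L_\rho$ is spanned by the coefficients of the series $Y_{\tilde W}(\Tr\,u,x)m$. Thus $L_\rho$ is irreducible, and $\Tr\,V$ does not act on it as zero.

\emph{$L_\rho$ determines $\ker\rho$.} Put $\Theta(u,v)=\sum_gA(gu,gv)$, with $N$ large. Its expansion along $x_1=x_2+z$ is
\begin{equation}\label{ediag}
t(z)^NY_{\tilde W}\big(\Tr\,Y(u,t(z))v,\,x_2\big),
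\end{equation}
which involves only fields of $V^G$. By the injectivity of the substitution, $\Theta(u,v)$ preserves $L_\rho$ and commutes with any $V^G$-isomorphism $L_\rho\cong L_{\rho'}$.

Suppose that such an isomorphism exists, and let $\lambda\in\ker\rho'$. By (\ref{eequiv}), the expansion of $\Theta(u,v)$ along $x_1=x_2+\lambda+z$ agrees with (\ref{ediag}) on $L_{\rho'}$. Hence it also agrees with (\ref{ediag}) on $L_\rho$. On each summand of $\tilde W$, this expansion equals
\begin{equation}\label{eoff}
t(z)^N\sum_{g\in G}Y_{\tilde W}\big(g\,Y(g^{-1}\gamma gu,t(z))v,\,x_2\big),
\end{equation}
where $\gamma$ is a conjugate of $\rho(\lambda)^{-1}$.

Assume that $\rho(\lambda)\ne1$. Let $w\in V$, and take $u^i,v^i,n_i$ from Lemma \ref{lgalois}. For the pair $(u^i,v^i)$, extract the coefficient of $t(z)^{N-n_i-1}$, and then sum over $i$. From (\ref{ediag}) we obtain $Y_{\tilde W}(\Tr\,w,x_2)$. From (\ref{eoff}) we obtain zero, because $g^{-1}\gamma g\ne1$ for all $g$. So $\Tr\,V$ acts as zero on $L_\rho$, a contradiction.

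Hence $\ker\rho'\subset\ker\rho$, and equality follows by symmetry. Finally, if $p$ divides $|G|$, every subgroup of index $p$ in $\Lambda$ is the kernel of some $\rho$. There are $(p^r-1)/(p-1)$ such subgroups.
\end{proof}

\begin{thebibliography}{DLM2}

\bibitem[BDM]{bdm} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator algebras and permutation groups, Commun. Math. Phys. 227 (2002).

\bibitem[BR]{br} R. Borcherds and A. Ryba, Modular moonshine II, Duke Math. J. 83 (1996).

\bibitem[C]{c} S. Carnahan, A self-dual integral form of the moonshine module, SIGMA 15 (2019).

\bibitem[DLM1]{dlm1} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, Math. Ann. 310 (1998).

\bibitem[DLM2]{dlm2} C. Dong, H. Li and G. Mason, Modular invariance of trace functions in orbifold theory and generalized moonshine, Commun. Math. Phys. 214 (2000).

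\bibitem[DM]{dm} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997).

\bibitem[FHL]{fhl} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).

\bibitem[FS]{fs} E. Frenkel and M. Szczesny, Twisted modules over vertex algebras on algebraic curves, Adv. Math. 187 (2004).

\bibitem[H1]{h1} Y.-Z. Huang, Two-dimensional conformal geometry and vertex operator algebras, Birkh\"auser, 1997.

\bibitem[H2]{h2} Y.-Z. Huang, Generators, spanning sets and existence of twisted modules for a grading-restricted vertex (super)algebra, arXiv:1905.13138.

\bibitem[JMW]{jmw} X. Jiao, Q. Mu and W. Wang, Twisted modules of $\frac12\mathbb Z$-graded modular vertex superalgebras, arXiv:2603.15173.

\bibitem[Li1]{li1} H. Li, A new construction of vertex algebras and quasi-modules for vertex algebras, Adv. Math. 202 (2006).

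\bibitem[Li2]{li2} H. Li, Twisted modules and quasi-modules for vertex operator algebras, arXiv:math/0603143.

\bibitem[Li3]{li3} H. Li, Modules-at-infinity for quantum vertex algebras, Commun. Math. Phys. 282 (2008).

\bibitem[LM]{lm} H. Li and Q. Mu, Twisted modules for affine vertex algebras over fields of prime characteristic, J. Algebra 541 (2020).

\bibitem[Lo]{lo} G. Lonergan, Steenrod operators, the Coulomb branch and the Frobenius twist, Compos. Math. 157 (2021).

\bibitem[R]{r} A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[T]{t} D. Treumann, Smith theory and geometric Hecke algebras, Math. Ann. 375 (2019).

\bibitem[TR]{reg} Twisted regularity and cofiniteness for vertex operator algebras, arXiv:2612.38418.

\end{thebibliography}

\end{document}
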